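\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BPL}{\mathsf{BPL}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\Ext}{\mathtt{EXT}}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Tight Communication Barrier for\\ Black-Box Derandomization of Log-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
\begin{abstract}
Split the input of a polynomial-width ordered branching program into consecutive intervals, and give each interval to a player. The players can evaluate the program by speaking in turn, $O(\log n)$ bits each. The classical pseudorandom generators for logspace, with seed length $O(\log^2 n)$, need only this property, and they still work when the protocol is randomized.

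We prove that no shorter seed can be derived from this property. For every set $H\subseteq\zo^n$ of size at most $n^{(\log n)/100}$, there is a function $f:\zo^n\to\zo$ such that:
\begin{enumerate}
\item $f$ rejects every string of $H$, and accepts all but a $2^{-n^{\Omega(1)}}$ fraction of all strings.
\item For every partition of the input into any number of intervals, $f$ has a randomized blackboard protocol in which the players speak in turn, at most $6\log n$ bits each.
\end{enumerate}
The set $H$ is arbitrary. The lower bound therefore holds for pseudorandom generators, weighted pseudorandom generators, hitting sets and deterministic samplers, whether or not they are explicit.

Next, we determine the optimal seed length for all widths $n^6\le w\le 2^n$, for tests that can also be evaluated across any $k$ cuts while remembering only the latest message. It is
\[
\Theta\left(\frac{\log n\cdot\log w}{\log\left(k+\frac{\log w}{\log n}\right)}\right).
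\]
For $k=1$, this matches the seed lengths of Nisan, of Nisan and Zuckerman, and of Armoni.

Finally, we show that the function $f$ above also satisfies the operator-norm and Fourier-growth bounds of a branching program of width $4$. Adding these properties to the analysis does not help.

These results are barriers. We do not construct a better generator for ordered branching programs.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Pyne, Raz and Zhan~\cite{PRZ23} studied the derandomization of logspace in two settings. In the \emph{white-box} setting, an algorithm receives the description of an ordered branching program and estimates its acceptance probability. In the \emph{black-box} setting, it may only evaluate the program on inputs of its choice. Extending work of Cheng and Hoza~\cite{CH20}, they proved that an optimal explicit hitting set would solve the black-box problem.

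A recent preprint of OpenAI~\cite{Ope26} resolves the white-box problem by proving $\BPL=\L$. That proof gives no hitting set, and the black-box problem stands where Nisan~\cite{Nis92} left it. For programs of length $n$ and width $\poly(n)$, the best explicit generators have seed length $O(\log^2 n)$, while $O(\log n)$ is possible non-explicitly. Allowing real weights~\cite{BCG20}, or asking only for a hitting set, has improved the dependence on the error~\cite{CW26,CCDKT26}. It has not improved the $\log^2 n$ term.

It is natural to ask whether the properties of branching programs that these constructions use are enough to do better. The main one is that little information crosses a cut in the input. Impagliazzo, Nisan and Wigderson~\cite{INW94} built their generator around this property. Their proof replaces the test by a communication protocol, one cut at a time, and it does not matter if the protocol errs with small probability. One could hope that a different generator, or an argument with more players, would get more out of the same property.

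Our first result is that this is impossible. We consider public-coin protocols in which each player holds an interval of the input, and the players speak once, from left to right. In a \emph{blackboard protocol}, each player sees all earlier messages. Throughout the paper, $n$ is sufficiently large and logarithms are in base $2$.

\begin{theorem}\label{thm:main}
For every $H\subseteq\zo^n$ with $|H|\le n^{(\log n)/100}$, there is a function $f:\zo^n\to\zo$ such that:
\begin{enumerate}
\item $f(x)=0$ for every $x\in H$, and $\E[f]\ge 1-2^{-n^{1/20}}$.
\item For every partition of $[n]$ into intervals, $f$ has a blackboard protocol with at most $6\log n$ bits per message and error at most $n^{-2}$ on every input. The protocol never errs on inputs that $f$ rejects.
\end{enumerate}
\end{theorem}

In other words, $\Theta(\log^2 n)$ is the optimal seed length for the class of tests with such protocols. This remains so if we drop explicitness, ask only for a hitting set, and only want to hit tests that accept almost every input.

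The randomness of the protocols is essential. A function with a \emph{deterministic} one-way protocol of cost $\log w$ across every cut has at most $w$ subfunctions after each prefix length. It is therefore an ordered branching program of width $w$, and a random set of $\poly(nw)$ strings is a hitting set for all such programs. Thus, allowing a one-sided error of $n^{-2}$ raises the size of the smallest hitting set from polynomial to $n^{\Theta(\log n)}$.

Branching programs have a further property: they forget. Each player needs only the message of the preceding player. We call such a protocol a \emph{relay protocol}. Let $\cC_k(n,w)$ be the class of functions that have blackboard protocols for all interval partitions, and relay protocols for all interval partitions with at most $k$ cuts, with messages from a set of size $w$ (see Definition~\ref{def:class}). Then
\[
\{\text{width-$w$ ordered branching programs}\}\subseteq\cC_n(n,w)\subseteq\dots\subseteq\cC_2(n,w)\subseteq\cC_1(n,w).
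\]
Our second result gives the optimal seed length for every class $\cC_k(n,w)$ in this chain.

\begin{theorem}\label{thm:tradeoff}
For all integers $1\le k\le n$ and $n^6\le w\le 2^n$, the optimal seed length of a $1/2$-hitting set generator for $\cC_k(n,w)$ is
\[
\Theta\left(\frac{\log n\cdot\log w}{\log\left(k+\frac{\log w}{\log n}\right)}\right).
\]
The same holds for pseudorandom generators and weighted pseudorandom generators with error $1/5$, and for the logarithm of the query complexity of deterministic samplers with error $1/5$.
\end{theorem}

For $k=1$, this expression is the seed length of Armoni's generator~\cite{Arm98,CT25}, which interpolates between those of Nisan~\cite{Nis92} and of Nisan and Zuckerman~\cite{NZ96}. So the whole classical tradeoff between length and width is optimal for $\cC_1(n,w)$. For example, the Nisan--Zuckerman generator stretches $O(\log w)$ bits to $\poly(\log w)$ bits, and no generator for this class has superpolynomial stretch from such a seed.

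For larger $k$, the theorem measures how far an analysis must depart from the classical ones. Take $w=n^6$. An argument that applies to $\cC_k(n,w)$ can give seed length $o(\log^2 n)$ only if $k=\omega(1)$. It can give $O(\log^{2-\alpha}n)$ only if $k\ge 2^{\Omega(\log^\alpha n)}$, and it can give $O(\log n)$ only if $k\ge n^{\Omega(1)}$.

Two other properties of branching programs are widely used. Spectral analyses use that every product of consecutive transition matrices has operator norm at most $\sqrt w$. We call a function \emph{$K$-bounded} if it is computed by a product of matrices, of any dimension, in which all consecutive products have norm at most $K$ (see Definition~\ref{def:bounded}). Constructions for constant width, such as that of Forbes and Kelley~\cite{FK18}, use that the level-$d$ Fourier coefficients have total absolute value at most $O(\log n)^{wd}$~\cite{CHRT18}. Our final result is that the barrier survives the addition of both properties.

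\begin{theorem}\label{thm:spectral}
The function $f$ in Theorem~\ref{thm:main} can be chosen so that, in addition:
\begin{enumerate}
\item $f$ is $2$-bounded.
\item Every restriction $f'$ of $f$ satisfies $\sum_{|S|=d}|\widehat{f'}(S)|\le 3(\log n)^{2d}$ for all $d$.
\end{enumerate}
\end{theorem}

By these two measures, $f$ is as simple as a program of width $4$. The first item is in sharp contrast with what is known for permutation programs with a single accepting state, which are $1$-bounded. For those, seed length $\widetilde O(\log n)$ suffices at constant error, whatever the width~\cite{HPV21}.

We emphasize what these theorems do not say. They are not lower bounds for ordered branching programs, and the problem of beating Nisan's generator for polynomial width remains open. They show that a solution must use some property that our function $f$ lacks. For instance, the conditional generators of~\cite{KM02,PRZ23} use that the test has a small circuit.

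\subsection{Related Work}

The connection between generators for logspace and communication complexity goes back to Babai, Nisan and Szegedy~\cite{BNS92} and to~\cite{INW94}. Several works prove limitations of the particular generator of~\cite{INW94}. Hoza, Pyne and Vadhan~\cite{HPV24} showed that an analysis of it that uses only the spectral gap of the underlying expanders needs seed length $\Omega(\log n\cdot\log(w/\eps))$. See also~\cite{BV10,CDG26}. These results do not apply to other constructions.

The work closest to ours is an earlier paper of the same authors~\cite{HPV21}. It proves that every \emph{pseudorandom} generator with error $\eps$ for unbounded-width permutation programs with one accepting state needs seed length $\widetilde\Omega(\log n\cdot\log(1/\eps))$. We take two ideas from it. The first is that a generator with a short seed has a scale at which it injects little fresh randomness. The second is that a permutation program can test whether two blocks of its input are matched by a fixed bijection. The bound of~\cite{HPV21} is nearly logarithmic at constant error. At small error it is circumvented by weighted generators, and hence by hitting sets, as Pyne and Vadhan showed~\cite{PV21}. Our bounds hold for hitting sets at constant threshold, so they cannot be circumvented in this way. They also cover protocols with any number of players, and they are tight in the width.

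Lemma~\ref{lem:balanced} chooses an interval by an extremal argument. Similar choices are standard in the decomposition of a distribution into blockwise-dense parts~\cite{GLMWZ16}. Separations between multiparty and two-party communication complexity appear in~\cite{DKW09,DMWY19}. The upper bound in Theorem~\ref{thm:tradeoff} is the recursive construction of~\cite{INW94,NZ96,Arm98,CT25}, combined with a counting argument for large $k$. Our contribution to that theorem is the lower bound.

\section{Preliminaries}

For $x\in\zo^n$ and $I\subseteq[n]$, let $x_I$ be the restriction of $x$ to $I$. For a distribution $\mu$ on strings, let $\mu_I$ be its marginal on $I$. We write $\E[f]$ for the expectation of $f$ on a uniform input, and say that $f$ \textbf{avoids} a set $H$ if $f(x)=0$ for every $x\in H$.

\begin{definition}
An \textbf{ordered branching program} (OBP) of length $n$ and width $w$ has a start state in $[w]$, transition functions $B_1,\dots,B_n:[w]\times\zo\to[w]$, and a set of accepting states. On input $x$, it updates its state $v$ to $B_i(v,x_i)$ for $i=1,\dots,n$, and it accepts if the final state is accepting.
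\end{definition}

\begin{definition}
Let $\cF$ be a class of functions $f:\zo^n\to\zo$, and let $G:\zo^s\to\zo^n$.
\begin{itemize}
\item $G$ is a \textbf{$1/2$-hitting set generator} (HSG) for $\cF$ if no $f\in\cF$ with $\E[f]\ge1/2$ avoids the image of $G$.
\item $G$, with weights $\rho:\zo^s\to\mathbb R$, is a \textbf{weighted pseudorandom generator} (WPRG) with error $\eps$ if $|\E_z[\rho(z)f(G(z))]-\E[f]|\le\eps$ for all $f\in\cF$. If $\rho\equiv1$, it is a \textbf{pseudorandom generator} (PRG), and we say that it $\eps$-fools $\cF$.
\item A \textbf{deterministic sampler} with error $\eps$ is a deterministic algorithm that makes adaptive queries to an unknown $f\in\cF$ and outputs $\E[f]$ up to additive error $\eps$.
\end{itemize}
\end{definition}

All of our lower bounds go through the following standard observation.

\begin{proposition}\label{prop:all}
Suppose that $\cF$ contains the zero function, and that every set of at most $2^s$ strings is avoided by some $f\in\cF$ with $\E[f]\ge1/2$. Then every $1/2$-HSG for $\cF$, and every WPRG with error $1/5$, has seed length greater than $s$. Every deterministic sampler with error $1/5$ makes more than $2^s$ queries.
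\end{proposition}
\begin{proof}
For a generator, apply the hypothesis to its image. For a sampler, apply it to the set of queries made on the zero function. The sampler then gives the same output on $0$ and on $f$, whose expectations differ by at least $1/2$.
\end{proof}

\begin{definition}\label{def:class}
An \textbf{interval partition} of $[n]$ with $k$ cuts is a partition into $k+1$ nonempty intervals, numbered from left to right. Player $i$ holds the input bits in the $i$th interval, and all players share a random string. In a protocol of \textbf{width} $w$, the players act in order. Each player but the last sends one message from a set of size $w$, and the last outputs a bit. In a \textbf{blackboard protocol}, a player sees all earlier messages. In a \textbf{relay protocol}, a player sees only the preceding message.

The class $\cC_k(n,w)$ consists of the functions $f:\zo^n\to\zo$ that are computed, with error at most $n^{-2}$ on every input,
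\begin{enumerate}
\item by a width-$w$ blackboard protocol, for every interval partition, and
\item by a width-$w$ relay protocol, for every interval partition with at most $k$ cuts.
\end{enumerate}
\end{definition}

Every OBP of width $w$ is in $\cC_k(n,w)$ for every $k$, since the players can pass along its state.

\begin{definition}\label{def:bounded}
A function $f$ on $\zo^n$ is \textbf{$K$-bounded} if there are real matrices $M_i(0),M_i(1)$ of size $d_i\times d_{i-1}$, where $d_0=d_n=1$, such that $f(x)=M_n(x_n)\cdots M_1(x_1)$ and
\[
\|M_j(x_j)\cdots M_i(x_i)\|\le K\qquad\text{for all $x$ and all $i\le j$}.
\]
Here $\|\cdot\|$ is the Euclidean operator norm, and the other dimensions $d_i$ are arbitrary.
\end{definition}

An OBP of width $w$ is $\sqrt w$-bounded, because each product of its transition matrices is a $0/1$ matrix with at most $w$ ones.

\section{Covering a Small Set by Codes}\label{sec:cover}

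Our test will reject its input whenever one of many disjoint intervals contains a word of a certain code. We first define the codes. The main requirement is that any subinterval determines the codeword up to a list, whose size depends only on the \emph{relative} length of the subinterval.

\begin{definition}\label{def:code}
Let $g>0$, let $q\ge2$ be an integer, and let $I$ be an interval with $|I|\ge q$. The \textbf{tail} of $I$ consists of its last $\lfloor|I|/q\rfloor$ positions, and the \textbf{head} is the rest. A set $Z\subseteq\zo^I$ is a \textbf{$(g,q)$-code} if:
\begin{enumerate}
\item For every nonempty interval $J\subseteq I$ and $u\in\zo^J$, at most $(|I|/|J|)^g$ words $y\in Z$ have $y_J=u$.
\item Distinct words of $Z$ differ on the head.
\end{enumerate}
The code is \textbf{matched} if distinct words also differ on the tail.
\end{definition}

We can now state the main theorem of this section.

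\begin{theorem}\label{thm:cover}
Let $\log n\le s\le n^{1/40}$, and set
\[
g=\frac{20s}{\log n},\qquad q=\max\left\{2,\left\lceil\frac{8g}{\log n}\right\rceil\right\}.
\]
For every $H\subseteq\zo^n$ with $|H|\le2^s$, there are disjoint intervals $I_1,\dots,I_m\subseteq[n]$ and $(g,q)$-codes $Z_j\subseteq\zo^{I_j}$ with $|Z_j|\le2^s$, such that the function
\begin{equation}\label{eq:f}
f(x)=\bigwedge_{j=1}^m\big[x_{I_j}\notin Z_j\big]
\end{equation}
avoids $H$ and satisfies $\E[f]\ge1-2^{-n^{1/20}}$. Moreover, if $s\le(\log^2 n)/100$, the codes can be taken to be matched.
\end{theorem}

\subsection{Proof Overview}

A random element of $H$ has at most $s$ bits of entropy, and there are $\Omega(\log n)$ scales of intervals. So at some scale, doubling an interval adds only $g=O(s/\log n)$ bits. We need a stronger statement, because our protocols must handle all partitions, however fine or uneven. We need an interval $I$ such that \emph{every} subinterval $J$ misses at most $g\log(|I|/|J|)$ bits of the information in $I$.

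We obtain it by choosing, for each string $x$, the interval that maximizes $|I|^g\mu_I(x_I)$. This gives a code that captures an $n^{-5/6}/2$ fraction of $H$ while looking at only $n^{1/8}$ positions. We then repeat on a fresh block of positions with the strings that remain. There are about $n^{7/8}$ blocks, which is enough to exhaust $H$.

\subsection{Finding One Code}

Let $\mu$ be a distribution on $\zo^R$, where $R$ is an interval, and let $I\subseteq R$ be a nonempty interval. We say that a string $y$ in the support of $\mu_I$ is \textbf{balanced} if
\begin{equation}\label{eq:balanced}
\mu_I(y)\ge\left(\frac{|J|}{|I|}\right)^g\mu_J(y_J)\qquad\text{for every nonempty interval }J\subseteq I.
\end{equation}

\begin{lemma}\label{lem:balanced}
Let $|R|=\ell$. Suppose that the support of $\mu$ has size at most $2^s$, and that $\ell^{g/2}\ge2^{s+1}$. Then there is an interval $I\subseteq R$ with $|I|\ge\sqrt\ell$ whose balanced strings have $\mu_I$-measure at least $1/(2\ell^2)$.
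\end{lemma}
\begin{proof}
Call $x$ \emph{heavy} if $\mu(x)\ge2^{-s-1}$. The heavy strings have measure at least $1/2$. For each heavy $x$, choose a nonempty interval $I(x)\subseteq R$ that maximizes $|I|^g\mu_I(x_I)$. Comparing $I(x)$ with its subintervals shows that $x_{I(x)}$ is balanced. Comparing it with $R$ gives
\[
|I(x)|^g\ge|I(x)|^g\mu_{I(x)}(x_{I(x)})\ge\ell^g\mu(x)\ge\ell^g2^{-s-1}\ge\ell^{g/2},
\]
so $|I(x)|\ge\sqrt\ell$. There are at most $\ell^2$ intervals, so one of them is chosen by a set of heavy strings of measure at least $1/(2\ell^2)$.
\end{proof}

\begin{lemma}\label{lem:prune}
Let $Y\subseteq\zo^I$ be a set of balanced strings, and let $J\subseteq I$ be a nonempty interval.
\begin{enumerate}
\item For every $u$, at most $(|I|/|J|)^g$ strings $y\in Y$ have $y_J=u$.
\item There is $Y'\subseteq Y$ whose strings have distinct restrictions to $J$, with $\mu_I(Y')\ge(|J|/|I|)^g\mu_I(Y)$.
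\end{enumerate}
\end{lemma}
\begin{proof}
Group the strings of $Y$ by their restriction $u$ to $J$. The group of $u$ has measure at most $\mu_J(u)$. By \eqref{eq:balanced}, each member of a group therefore carries at least a $(|J|/|I|)^g$ fraction of the measure of that group, and this measure is positive. This proves the first item. For the second, keep one member of each nonempty group.
\end{proof}

\begin{lemma}\label{lem:onecode}
Let $s,g,q$ be as in Theorem~\ref{thm:cover}, and let $|R|=\ell=\lfloor n^{1/8}\rfloor$. For every distribution $\mu$ on $\zo^R$ with support size at most $2^s$, there are an interval $I\subseteq R$ with $|I|\ge n^{1/17}$ and a $(g,q)$-code $Z$, contained in the support of $\mu_I$, such that $\mu_I(Z)\ge n^{-5/6}/2$. If $s\le(\log^2n)/100$, the code can be taken to be matched.
\end{lemma}
\begin{proof}
Since $\ell\ge n^{1/9}$, we have $\ell^{g/2}\ge2^{10s/9}\ge2^{s+1}$. Let $I$ be the interval of Lemma~\ref{lem:balanced}, so that $|I|\ge\sqrt\ell\ge n^{1/17}\ge q$. Its set $Y$ of balanced strings has measure at least $n^{-1/4}/2$. By Lemma~\ref{lem:prune}, every subset of $Y$ satisfies the first item of Definition~\ref{def:code}.

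Apply the second item of Lemma~\ref{lem:prune}, with $J$ the head of $I$. This retains a fraction at least
\[
(1-1/q)^g\ge4^{-g/q}\ge n^{-1/4}
\]
of the measure, and gives a $(g,q)$-code of measure at least $n^{-1/2}/2$.

If $s\le(\log^2n)/100$, then $g\le(\log n)/5$ and $q=2$, so the tail has length at least $|I|/3$. Apply Lemma~\ref{lem:prune} once more, with $J$ the tail. This retains a fraction at least $3^{-g}\ge n^{-1/3}$ of the measure, and makes the code matched.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix disjoint intervals $R_1,\dots,R_M\subseteq[n]$ of length $\lfloor n^{1/8}\rfloor$, where $M\ge n^{7/8}/2$. Let $H_0=H$. For $j=1,\dots,M$, as long as $H_{j-1}$ is nonempty, apply Lemma~\ref{lem:onecode} to the distribution of $x_{R_j}$ for a uniformly random $x\in H_{j-1}$. Let $I_j$ and $Z_j$ be the resulting interval and code, and let
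\[
H_j=\{x\in H_{j-1}:x_{I_j}\notin Z_j\}.
\]
Then $|Z_j|\le2^s$ and $|H_j|\le(1-n^{-5/6}/2)|H_{j-1}|$. Since
\[
2^s\left(1-n^{-5/6}/2\right)^M\le2^{n^{1/40}}\exp\left(-n^{1/24}/4\right)<1,
\]
the set $H_m$ is empty for some $m\le M$. Hence $f$ avoids $H$. Finally, by a union bound,
\[
1-\E[f]\le\sum_{j=1}^m|Z_j|2^{-|I_j|}\le n\cdot2^{n^{1/40}-n^{1/17}}\le2^{-n^{1/20}}.\qedhere
\]
\end{proof}

\section{Protocols for Codes}\label{sec:protocols}

In this section we show that the function \eqref{eq:f} has efficient protocols, and deduce the lower bounds.

\begin{theorem}\label{thm:protocols}
Let $f$ be of the form \eqref{eq:f}, where the $Z_j$ are $(g,q)$-codes on disjoint intervals. Then $f\in\cC_k(n,w)$ whenever $k\ge1$ and
\[
\log w\ge g\log(6qk)+5\log n.
\]
Moreover, the protocols never err on inputs that $f$ rejects.
\end{theorem}

Most of the work concerns a single code. Fix a $(g,q)$-code $Z\subseteq\zo^I$, an input $x\in\zo^I$, and a partition of $I$ into consecutive nonempty intervals $Q_1,\dots,Q_p$, which we call pieces. Player $i$ holds $x_{Q_i}$, and the players want to decide whether $x\in Z$. We will use that the tail of $I$ has length at least $|I|/(2q)$.

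The shared randomness consists of two independent, uniformly random linear maps $h,h':\mathbb F_2^I\to\mathbb F_2^b$, where $b\ge1$. For $A\subseteq I$, we write $h(x_A)$ for the value of $h$ on the string that equals $x$ on $A$ and is zero elsewhere. If $x_A\ne y_A$, then $h(x_A)=h(y_A)$ with probability $2^{-b}$. These events are independent for disjoint sets $A$.

\subsection{From a List to a Decision}

In both protocols we choose a player $d$, the \emph{decoder}, such that $A=Q_1\cup\dots\cup Q_d$ contains the head of $I$. The choice depends on the partition and not on $x$. Using $h$ and the earlier messages, the decoder forms a list $\Lambda\subseteq Z$ that contains every codeword that agrees with $x$ on $A$. We call the list \textbf{faulty} if it also contains a codeword that disagrees with $x$ on $A$.

The protocol then ends as follows.
\begin{enumerate}
\item If $\Lambda$ is empty, the answer is ``no''. If $|\Lambda|\ge2$, the answer is ``yes''. The remaining players forward this answer.
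\item If $\Lambda=\{y\}$, the decoder starts a running sum at $h'(y_{I\setminus A})$. Each player $i>d$ adds $h'(x_{Q_i})$ to it. The answer is ``yes'' if the final sum is zero.
\end{enumerate}
In this phase each message has $b+1$ bits, and each player after the decoder uses only the preceding message.

\begin{lemma}\label{lem:finish}
If $x\in Z$, the answer is always ``yes''. If $x\notin Z$, the answer is ``yes'' with probability at most $\Pr[\Lambda\text{ is faulty}]+2^{-b}$.
\end{lemma}
\begin{proof}
If $x\in Z$, then $x\in\Lambda$. So either $|\Lambda|\ge2$, or $y=x$ and the final sum is zero.

Suppose that $x\notin Z$, and fix $h$ so that $\Lambda$ is not faulty. All words in $\Lambda$ agree on the head, so $|\Lambda|\le1$. If $\Lambda=\{y\}$, then $y_A=x_A$ and $y\ne x$. Hence $y$ and $x$ differ on $I\setminus A$, and the final sum is zero with probability $2^{-b}$.
\end{proof}

\subsection{The Relay Protocol}

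\begin{lemma}\label{lem:relay}
If $p\le k+1$, where $k\ge1$, then a decoder can form a list using $b$-bit relay messages, with $\Pr[\Lambda\text{ is faulty}]\le(4qk)^g2^{-b}$.
\end{lemma}
\begin{proof}
Let $Q_d$ be a piece with the largest intersection with the tail. Since $Q_d$ meets the tail, $A$ contains the head. Moreover,
\[
|Q_d|\ge\frac{|I|}{2q(k+1)}\ge\frac{|I|}{4qk}.
\]
The players before the decoder pass along the running sum of the values $h(x_{Q_i})$, so the decoder learns $h(x_A)$. Let
\[
\Lambda=\{y\in Z:y_{Q_d}=x_{Q_d}\text{ and }h(y_A)=h(x_A)\}.
\]
At most $(4qk)^g$ codewords agree with $x$ on $Q_d$. Each of them that disagrees with $x$ on $A$ enters the list with probability $2^{-b}$.
\end{proof}

\subsection{The Blackboard Protocol}

With a blackboard, we can remove the dependence on the number of players. Each player before the decoder writes a hash of their own piece. A codeword that disagrees with $x$ on many pieces must then pass many independent tests. The danger is a codeword that disagrees with $x$ on a few very long pieces, as there could be many such codewords. We choose the decoder so that a few pieces to its left cannot cover too much of $I$.

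\begin{lemma}\label{lem:board}
For every $p\le n$, a decoder can form a list using $b$-bit blackboard messages, with $\Pr[\Lambda\text{ is faulty}]\le2n(6q)^g2^{-b}$.
\end{lemma}
\begin{proof}
Let $\sigma_i=|Q_i|+\dots+|Q_p|$, so that $\sigma_1=|I|$ and $\sigma_{p+1}=0$. Let $d$ be the smallest index with $\sigma_{d+1}\le\sigma_d/(2q)$. It exists because $d=p$ qualifies. Since $\sigma_{d+1}\le|I|/(2q)$, the set $A$ contains the head. We also have
\begin{equation}\label{eq:sigma}
\sigma_{d+1}\le|Q_d|,\qquad\text{and}\qquad\sigma_i\le2q\,\sigma_{i+1}\quad\text{for every }i<d.
\end{equation}
Each player $i<d$ writes $h(x_{Q_i})$, and the decoder sets
\[
\Lambda=\{y\in Z:y_{Q_d}=x_{Q_d}\text{ and }h(y_{Q_i})=h(x_{Q_i})\text{ for all }i<d\}.
\]
For a codeword $y$ with $y_{Q_d}=x_{Q_d}$, let $D(y)=\{i<d:y_{Q_i}\ne x_{Q_i}\}$.

\begin{claim}
For every $D\subseteq[d-1]$ of size $a\ge1$, at most $(6q)^{ga}$ such codewords have $D(y)=D$.
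\end{claim}
\begin{proof}
Let $J$ be a longest interval that is a union of pieces with indices in $[d]\setminus D$. Note that $|J|\ge|Q_d|$. Write $D=\{i_1>i_2>\dots>i_a\}$ and set $i_{a+1}=0$. We show by induction that
\[
\sigma_{i_j+1}\le2|J|(3q)^{j-1}\qquad\text{for }j=1,\dots,a+1.
\]
For $j=1$, the pieces $Q_{i_1+1},\dots,Q_d$ have total length at most $|J|$, and $\sigma_{d+1}\le|J|$ by \eqref{eq:sigma}. For the inductive step, the pieces with indices strictly between $i_{j+1}$ and $i_j$ have total length at most $|J|$. Using \eqref{eq:sigma} again,
\[
\sigma_{i_{j+1}+1}\le|J|+\sigma_{i_j}\le|J|+2q\cdot2|J|(3q)^{j-1}\le2|J|(3q)^j.
\]
Taking $j=a+1$ gives $|I|\le2|J|(3q)^a\le|J|(6q)^a$. Every codeword with $D(y)=D$ agrees with $x$ on $J$, so there are at most $(|I|/|J|)^g\le(6q)^{ga}$ of them.
\end{proof}

A codeword with $|D(y)|=a$ enters the list with probability $2^{-ab}$, and there are at most $n^a$ sets $D$ of size $a$. Writing $\theta=n(6q)^g2^{-b}$, we get $\Pr[\Lambda\text{ is faulty}]\le\sum_{a\ge1}\theta^a$. This is at most $2\theta$ if $\theta\le1/2$, and otherwise the bound $2\theta$ is trivial.
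\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:protocols}]
Fix an interval partition of $[n]$, and let $b=\lceil g\log(6qk)+4\log n+2\rceil$. On each $I_j$, the players run the protocol for $Z_j$ under the induced partition. For a blackboard protocol they use Lemma~\ref{lem:board}. For a relay protocol with at most $k$ cuts they use Lemma~\ref{lem:relay}. By Lemma~\ref{lem:finish}, each run errs with probability at most
\[
\big(2n(6qk)^g+1\big)2^{-b}\le n^{-3}.
\]
The intervals $I_j$ are disjoint, so each cut splits at most one of them. The message sent across a cut consists of the $b+1$ bits for that interval, and one more bit that records whether a run completed to the left answered ``yes''. The last player outputs $0$ if some run answered ``yes'', and $1$ otherwise.

There are at most $n$ runs, so the error is at most $n^{-2}$. If $f(x)=0$, some run answers ``yes'' with certainty. Each message has $b+2\le g\log(6qk)+5\log n\le\log w$ bits.
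\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cover} with $s=(\log^2n)/100$, so that $g=(\log n)/5$ and $q=2$. This gives the first item. Since $g\log12+5\log n\le6\log n$, the protocols of Theorem~\ref{thm:protocols} with $k=1$ and $w=n^6$ give the second.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
Let
\[
W=\log w,\qquad\kappa=k+\frac W{\log n}\ge7,\qquad s=\frac{W\log n}{360\log\kappa}.
\]
By Proposition~\ref{prop:all}, it suffices to show that every $H$ with $|H|\le2^s$ is avoided by some $f\in\cC_k(n,w)$ with $\E[f]\ge1/2$.

Suppose first that $\log n\le s\le n^{1/40}$, and take $f$ from Theorem~\ref{thm:cover}. Here $g=W/(18\log\kappa)$, so $q\le1+W/\log n\le\kappa$ and $6qk\le\kappa^3$. Therefore
\[
g\log(6qk)+5\log n\le\frac W6+\frac{5W}6=W,
\]
and $f\in\cC_k(n,w)$ by Theorem~\ref{thm:protocols}.

In the remaining cases we have $s\le W/2$. If $s<\log n$, this follows from $W\ge6\log n$. If $s>n^{1/40}$, then $\kappa\ge W/\log n\ge s/\log^2n\ge n^{1/50}$, and so $s\le50W/360$. Now let $f$ reject exactly the strings whose first $\lfloor W\rfloor$ bits agree with those of a string in $H$. This is an OBP of width $w$ that avoids $H$, and $\E[f]\ge1-2^{s-\lfloor W\rfloor}\ge1/2$.
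\end{proof}

\section{Matching Generators}\label{sec:upper}

We now prove the upper bound in Theorem~\ref{thm:tradeoff}. A PRG with error $1/5$ is also a WPRG and a $1/2$-HSG, and it gives a sampler that queries its whole image. So the following suffices.

\begin{theorem}\label{thm:upper}
For $1\le k\le n$ and $n^6\le w\le2^n$, there is a PRG for $\cC_k(n,w)$ with error $8/\sqrt n$ and seed length $O(\log n\cdot\log w/\log\kappa)$, where $\kappa=k+\log w/\log n$.
\end{theorem}

The generator is recursive. Each level splits one seed into $r$ seeds that are shorter by only $O(\log w)$ bits. We use one of two ways to split, depending on which term dominates $\kappa$. Throughout this section, $\delta=n^{-2}$ and $w$ is as in Theorem~\ref{thm:upper}.

\subsection{Splitting a Seed}

\begin{lemma}\label{lem:splitrandom}
For all $e\ge1$ and $2\le r\le n+1$, there is a map $E:\zo^{e'}\to(\zo^e)^r$, with $e'=e+O(\log w)$, that $3\delta$-fools every function of $r$ blocks that has a width-$w$ relay protocol with error $\delta$, with one block per player.
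\end{lemma}
\begin{proof}
There are at most $w^{rw2^e}$ deterministic relay protocols. By Hoeffding's inequality, a uniformly random map $E$ fails to $\delta$-fool a given one with probability at most $2\exp(-2\delta^22^{e'})$. Choose the smallest $e'$ with $2^{e'}\ge\delta^{-2}rw2^e\log w$. By a union bound, some $E$ $\delta$-fools all deterministic protocols, and hence all randomized ones. Replacing a function by its protocol costs $\delta$ under each of the two distributions.
\end{proof}

The second way is that of Nisan and Zuckerman~\cite{NZ96}. We use the existence of optimal extractors.

\begin{proposition}[{see \cite[Theorem 6.14]{Vad12}}]\label{prop:ext}
For all integers $e,\Delta\ge1$, there is $\Ext:\zo^a\times\zo^t\to\zo^e$, with $a=e+\Delta+O(1)$ and $t=\log\Delta+2\log(1/\delta)+O(1)$, such that the following holds. If $X$ has min-entropy at least $a-\Delta$, and $Y$ is uniform and independent of $X$, then $\Ext(X,Y)$ is $\delta$-close to uniform in total variation distance.
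\end{proposition}

\begin{lemma}\label{lem:splitext}
For all $e\ge1$ and $2\le r\le\log w/\log n$, there is a map $E:\zo^{e'}\to(\zo^e)^r$, with $e'=e+O(\log w)$, that $4r\delta$-fools every function of $r$ blocks that has a two-player width-$w$ protocol with error $\delta$ across each boundary between blocks.
\end{lemma}
\begin{proof}
Take $\Ext$ from Proposition~\ref{prop:ext} with $\Delta=\lceil\log(w/\delta)\rceil$. Since $w\le2^n$, we have $t=O(\log n)$. Let
\[
E(X,Y_1,\dots,Y_r)=\big(\Ext(X,Y_1),\dots,\Ext(X,Y_r)\big),
\]
so that $e'=a+rt=e+O(\log w)$. Let $\mathcal D_i$ be the distribution whose first $i$ blocks come from $E$ and whose other blocks are uniform and independent. It suffices to show that the expectations of the function under $\mathcal D_{i-1}$ and $\mathcal D_i$ differ by at most $4\delta$.

For $i=1$, the two distributions are $\delta$-close. For $i\ge2$, replace the function by its protocol across the boundary before block $i$, at a total cost of $2\delta$. Fix the shared randomness and $Y_1,\dots,Y_{i-1}$, so that the message $M$ is a function of $X$. The messages of probability less than $\delta/w$ have total probability at most $\delta$. Conditioned on any other message, $X$ has min-entropy at least $a-\Delta$. Hence $(M,\Ext(X,Y_i))$ is $2\delta$-close to $(M,U)$, where $U$ is uniform and independent of $M$. The output of the protocol depends only on this pair and on the later, independent blocks.
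\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $k\ge\log w/\log n$, let $r=k+1$ and use Lemma~\ref{lem:splitrandom}. Otherwise, let $r=\lfloor\sqrt{\log w/\log n}\rfloor$, which lies between $2$ and $\sqrt n$, and use Lemma~\ref{lem:splitext}. In both cases $\log r=\Omega(\log\kappa)$, and the error in the lemma is at most $4n^{-3/2}$. Let $L=\lceil\log n/\log r\rceil$. Since $\kappa\le2n$, we have $L=O(\log n/\log\kappa)$.

Let $e_0=1$ and let $G_0$ be the identity on one bit. For $j=1,\dots,L$, let $E_j:\zo^{e_j}\to(\zo^{e_{j-1}})^r$ be the map given by the lemma, and let
\[
G_j(z)=G_{j-1}(E_j(z)_1)\cdots G_{j-1}(E_j(z)_r).
\]
The generator outputs the first $n$ bits of $G_L$. Its seed length is $e_L=O(L\log w)$.

The recursion is an $r$-ary tree with at most $2r^{L-1}<2n$ internal nodes. Process these nodes from the root down. At each node, replace the seeds of its children by independent uniform strings. This changes the output of the generator into the uniform distribution.

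Consider one such step, for some $f\in\cC_k(n,w)$. The seed of the current node is uniform and independent of all output bits outside its subtree. Fix those bits. Then $f$ becomes a function of the $r$ seeds of the children. Each child determines an interval of the output, so the boundaries between children give at most $r-1$ cuts of $[n]$. Give the fixed bits on the left to the first player, and those on the right to the last. The protocols for $f$ then give the protocols that the lemma requires, where players whose intervals lie beyond position $n$ only forward the answer. So the step changes the expectation of $f$ by at most $4n^{-3/2}$, and the total error is at most $8/\sqrt n$.
\end{proof}

We remark that for $k=1$ and $w=\poly(n)$, the explicit generator of~\cite{INW94} already attains this bound. It is the case $r=2$, with $E$ returning the endpoints of a random edge of a $\lambda$-spectral expander. A deterministic two-player protocol of width $w$ accepts a disjoint union of $w$ rectangles, so the expander mixing lemma bounds the error at a node by $\lambda w+2\delta$. For a $K$-bounded function, the error at a node is at most $\lambda K^2$, because across a cut the function is an inner product of two vectors of norm at most $K$. Thus $\Theta(\log^2n)$ is also the optimal seed length for $2$-bounded functions, given Theorem~\ref{thm:spectral}. For large $k$, the map in Lemma~\ref{lem:splitrandom} is not explicit.

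\section{Operator Norms and Fourier Growth}\label{sec:spectral}

We now prove Theorem~\ref{thm:spectral}. Let $f$ be the function in the proof of Theorem~\ref{thm:main}. By Theorem~\ref{thm:cover}, it has the form \eqref{eq:f}, and we may take the codes to be matched and of size at most $2^s$, where $s=(\log^2n)/100$. The two lemmas below give the two items of the theorem.

\begin{lemma}
The function $f$ is $2$-bounded.
\end{lemma}
\begin{proof}
We first recognize a matched code $Z\subseteq\zo^I$ by a permutation program, following~\cite{HPV21}. The states are triples $(u,v,c)$, where $u$ is a string indexed by the head, $v$ is a string indexed by the tail, and $c$ is a bit. The program starts at $(0,0,0)$ and acts as follows.
\begin{enumerate}
\item It adds each bit of the head, modulo $2$, to the corresponding bit of $u$.
\item With the last bit of the head, it then also swaps $(u,0,0)$ and $(0,v,1)$, for every codeword $uv\in Z$. These swaps are disjoint because $Z$ is matched.
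\item It adds each bit of the tail, modulo $2$, to the corresponding bit of $v$.
\end{enumerate}
Every step permutes the states, and the final state is $(0,0,1)$ exactly when the input is in $Z$. So, writing $I=\{a,\dots,a'\}$, there are permutation matrices $U_i(0),U_i(1)$ and unit vectors $\alpha,\beta$ with
\[
\big[x_I\in Z\big]=\beta^{\mathsf T}U_{a'}(x_{a'})\cdots U_a(x_a)\alpha.
\]
For each interval $I=I_j$ and each bit $z$, define
\[
M_a(z)=\begin{pmatrix}1\\U_a(z)\alpha\end{pmatrix},\qquad
M_i(z)=\begin{pmatrix}1&0\\0&U_i(z)\end{pmatrix}\ \ (a<i<a'),\qquad
M_{a'}(z)=\begin{pmatrix}1&-\beta^{\mathsf T}U_{a'}(z)\end{pmatrix}.
\]
For positions outside the intervals, let $M_i(z)$ be the scalar $1$. The product over $I_j$ is the scalar $[x_{I_j}\notin Z_j]$, so the product over $[n]$ is $f(x)$.

A product over positions strictly inside one $I_j$ is a permutation matrix. Any other consecutive product consists of scalars in $\zo$, at most one row vector of norm $\sqrt2$ from a final segment of an interval, and at most one column vector of norm $\sqrt2$ from an initial segment of an interval. Its norm is at most $2$.
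\end{proof}

\begin{lemma}
Every restriction $f'$ of $f$ satisfies $\sum_{|S|=d}|\widehat{f'}(S)|\le3(\log n)^{2d}$ for all $d$.
\end{lemma}
\begin{proof}
Let $\eta=1/\log^2n$, and let $N(\phi)=\sum_S\eta^{|S|}|\widehat\phi(S)|$. This quantity is multiplicative over functions of disjoint sets of variables. It suffices to show that $N(f')\le3$.

The function $f'$ is a product of at most $n$ functions of disjoint sets of variables. Each has the form $1-\mathbf 1_Y$, where $Y\subseteq\zo^t$ for some $t\ge0$ and $|Y|\le2^s$. Let $\pi=|Y|2^{-t}$. Every Fourier coefficient of $\mathbf 1_Y$ has absolute value at most $\pi$, so
\[
N(1-\mathbf 1_Y)\le(1-\pi)+\pi\big((1+\eta)^t-1\big)=1+\pi\big((1+\eta)^t-2\big).
\]
If $t\le1/(2\eta)$, then $(1+\eta)^t\le2$ and this is at most $1$. Otherwise, since $1+\eta\le\sqrt2$,
\[
\pi(1+\eta)^t\le2^{s-t/2}\le2^{(\log^2n)/100-(\log^2n)/4}\le1/n.
\]
Hence $N(f')\le(1+1/n)^n\le3$.
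\end{proof}

\end{document}
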